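\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Divisibility on the fibres of an elliptic surface]{A short proof of uniform bounds for divisibility on the fibres of an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\h}{\hat{h}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kbar}{\overline{K}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Let $P$ be a section of an elliptic surface $\Es\rightarrow C$ with non-constant $j$-invariant over a number field, and fix a prime $\ell$. Ingram proved that the number of points of bounded degree on $\Es_t$ which some power of $\ell$ carries to $P_t$ is bounded, uniformly over the smooth fibres with $t$ of bounded degree. We give a short proof. Its ingredients are the theorem of Faltings and Frey on points of bounded degree, Castelnuovo's inequality, and the pigeonhole principle, applied to the explicit formula for the height of a section.
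\end{abstract}

\maketitle

\section{Introduction}

A section $P$ of an elliptic surface $\Es\rightarrow C$ over a number field marks a point $P_t$ on each smooth fibre $\Es_t$, and it is natural to ask how faithfully these points reflect the section. Silverman's specialization theorem \cite[Theorem~III.11.4]{advanced} shows that, when the $j$-invariant is non-constant, a section of infinite order remains of infinite order on all but finitely many rational fibres. Divisibility is less well behaved, since $P_t$ may be divisible by a prime $\ell$ on infinitely many rational fibres although $P$ is not. Ingram showed that there is nevertheless a uniform limit to this extra divisibility.

\begin{theorem}[Ingram \cite{ingram}]\label{main}
Let $C$ be a smooth projective curve over a number field $k$, let $\Es\rightarrow C$ be an elliptic surface over $k$ whose $j$-invariant is non-constant, let $P$ be a section defined over $k$, and let $\ell$ be a prime. Given $B_1, B_2\geq 1$, there is an $M$ such that
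\[\#\Big\{Q\in \Es_t(\kbar):[k(Q):k]\leq B_1\text{ and }\ell^nQ=P_t\text{ for some }n\geq 1\Big\}\leq M\]
for every $t\in C(\kbar)$ of good reduction with $[k(t):k]\leq B_2$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{main}.

Ingram's proof studies the curves $[\ell^n]^{-1}P$. He bounds the number of their components by developing Kummer theory over function fields, starting from Igusa's open image theorem and a computation in Galois cohomology. He then works out the tree of ramification above a multiplicative fibre, and applies a finiteness result derived from work of Vojta and of Song and Tucker. Torsion sections are treated separately, by Merel's theorem. Recently, Ji, Song, and Xie \cite[Appendix~A]{jsx} gave another proof, which extends to abelian schemes over curves with no isotrivial part. It rests on Betti foliations, arithmetic equidistribution, the Bogomolov conjecture, and Weil restriction. The torsion case for abelian schemes had been obtained by Cadoret and Tamagawa \cite{ct}, using $\ell$-adic representations.

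The proof below needs no Galois representations, no equidistribution, no count of components, and no appeal to Merel's theorem. It has one deep ingredient, the following standard consequence of Faltings' theorem on subvarieties of abelian varieties (see also \cite{ah}). Recall that the \emph{gonality} of a function field $L$ in one variable over $\kbar$ is the least value of $[L:\kbar(f)]$ for $f\in L\setminus\kbar$.

\begin{thm}[Faltings \cite{faltings}, Frey \cite{frey}]
Let $X$ be a geometrically irreducible curve over a number field $k'\subseteq\kbar$. If $X$ has infinitely many points of degree at most $B$ over $k'$, then $\kbar(X)$ has gonality at most $2B$.
\end{thm}

What has to be proved, then, is the following geometric statement.

\begin{lemma}\label{geom}
Let $\Es$, $P$, and $\ell$ be as in Theorem~\ref{main}, let $E$ be the generic fibre of $\Es$ over $K=\kbar(C)$, and let $\gamma\geq 1$ be an integer. Among the points $Q\in E(\Kbar)$ with $\ell^nQ=P$ for some $n\geq 0$, only finitely many are defined over a finite extension of $K$ of gonality at most $\gamma$.
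\end{lemma}

This statement is not new. It follows, for example, from the much harder theorems of Looper and Yap \cite{ly} on torsion and small points of abelian varieties over function fields, which Gao and Gu \cite{gg} have reproved with explicit bounds. Our contribution is to prove it directly, from two classical inequalities.

Several of the ideas come from earlier work. From \cite{ingram} we take the curves $[\ell^n]^{-1}P$, the observation that repeated division forces ramification at multiplicative fibres, the preliminary reductions, and the treatment of the finitely many exceptional fibres, although no result of that paper is assumed. Small height is used to force ramification in \cite{jsx}, by analytic means. The pigeonhole argument in Lemma~\ref{height} is of the kind introduced by Silverman \cite{lower} and developed by Hindry and Silverman \cite{hs}. Castelnuovo's inequality is a familiar source of gonality bounds in towers, as in Doyle and Poonen \cite{dp}, and the passage from gonality to uniform bounds follows the same pattern as in \cite{ct, dp, jsx, jx}.

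\begin{remark}
The constant $M$ is ineffective, because the theorem of Faltings and Frey is. We do not recover the sharper bounds which Ingram proves under additional hypotheses on $\ell$ and $P$. The hypothesis on the $j$-invariant cannot be dropped, as he shows using the diagonal section of the square of an elliptic curve. In our argument it makes the lower bound in Lemma~\ref{height} positive.
\end{remark}

\section{Notation and outline of the proof}\label{outline}

We may take $\Es$ to be relatively minimal. Throughout, $K=\kbar(C)$, and $E/K$ is the generic fibre, with identity $\Ocal$ and $j$-invariant $j$. We regard $P$ as a point of $E(K)$, and we set
\[\delta=[K:\kbar(j)]\geq 1.\]
A \emph{place} of a finite extension of $K$ is a valuation with value group $\ZZ$ which is trivial on $\kbar$. Every residue field is $\kbar$, so in an extension of degree $D$ the ramification indices $e(w/v)$ above a given place $v$ sum to $D$.

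The \emph{level} of $Q\in E(\Kbar)$ is the least $n\geq 0$ with $\ell^nQ=P$, if there is one. The level of a point on a smooth fibre $\Es_t$ is defined in the same way, using $P_t$. In either setting there are at most $\ell^{2n}$ points of level $n$, and if $Q$ has level $n\geq m$, then $\ell^{n-m}Q$ has level $m$.

To prove Lemma~\ref{geom}, we take a point $Q$ of very large level $n$, and look at its multiple $R=\ell^{n-m}Q$ at a fixed intermediate level $m$. Since $R$ has small height, it must miss the identity component at many multiplicative places of $K(R)$ (Section~\ref{heights}). Above each of these places, \emph{every} place of $K(Q)$ is highly ramified, because the component group has to grow to make room for $Q$. But an extension of small gonality can behave in this way above only a few places (Section~\ref{gonality}). In Section~\ref{mainproof} we combine these facts and deduce Theorem~\ref{main}.

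\section{Multiplicative fibres and heights}\label{heights}

In this section we suppose that $E/K$ is semistable. Let $F/K$ be a finite extension. The places of bad reduction of $E/F$ are the poles $v$ of $j$, and the fibre at such a place is a cycle of $n_v=-v(j)$ components. Counting the poles of $j$ gives
\begin{equation}\label{poles}
\sum_v n_v=[F:K]\,\delta.
\end{equation}

At each pole $v$, Tate's uniformization \cite{roquette} gives an isomorphism $E(F_v)\cong F_v^*/q^\ZZ$ with $v(q)=n_v$, compatible with finite extensions of the completion $F_v$. We fix these isomorphisms over $K$, and use the induced ones over its extensions. If $R\in E(F)$ corresponds to $u\in F_v^*$, set
\[\alpha_v(R)=\frac{v(u)}{v(q)}\in\RR/\ZZ.\]
Thus $\alpha_v(R)=i/n_v$ when the section $R$ meets the $i$th component of the cycle. It is clear from the definition that $\alpha_v$ is a homomorphism, that $n_v\alpha_v=0$, and that for a place $w\mid v$ of a finite extension of $F$,
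\begin{equation}\label{extension}
n_w=e(w/v)\,n_v\qquad\text{and}\qquad\alpha_w(R)=\alpha_v(R)\quad\text{for }R\in E(F).
\end{equation}

Let $\h$ be the canonical height on $E(\Kbar)$, normalized so that $[F:K]\h(R)$ is the height pairing $\langle R, R\rangle$ on $E(F)$. It does not depend on the choice of $F$, and it satisfies $\h(aR)=a^2\h(R)$. Write $\|x\|$ for the distance from $x$ to the nearest integer. For $R\in E(F)$ other than $\Ocal$, the explicit formula for the height pairing \cite[Theorem~8.6]{shioda} reads
\begin{equation}\label{formula}
[F:K]\,\h(R)=2(R\cdot\Ocal)+\sum_v n_v\left(\frac16-\|\alpha_v(R)\|\big(1-\|\alpha_v(R)\|\big)\right).
\end{equation}
(In the notation of \cite{shioda}, we have $2\chi=\frac16\sum n_v$, and the correction term for the $i$th component is $i(n_v-i)/n_v$.) Here $(R\cdot\Ocal)$ is the intersection number of two distinct sections of the minimal elliptic surface attached to $E/F$, and so is non-negative.

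\begin{lemma}\label{height}
Let $R\in E(F)$, and suppose that $\alpha_v(R)\neq 0$ for at most $s$ poles $v$ of $j$ in $F$. Then there is an integer $1\leq a\leq 6^s$ such that either $aR=\Ocal$ or $\h(aR)\geq\delta/36$.
\end{lemma}

\begin{proof}
Cut $\RR/\ZZ$ into six arcs of length $1/6$. By the pigeonhole principle, there are integers $0\leq b<b'\leq 6^s$ such that $b\alpha_v(R)$ and $b'\alpha_v(R)$ lie in the same arc for each $v$ with $\alpha_v(R)\neq 0$. With $a=b'-b$, we then have $\|\alpha_v(aR)\|\leq 1/6$ at every pole $v$. If $aR\neq\Ocal$, then \eqref{formula} and \eqref{poles} give
\[[F:K]\,\h(aR)\geq\sum_v n_v\left(\frac16-\frac16\cdot\frac56\right)=\frac{[F:K]\,\delta}{36}.\qedhere\]
\end{proof}

\section{Gonality and ramification}\label{gonality}

We use Castelnuovo's inequality in the following form \cite[Theorem~3.11.3]{stichtenoth}. If a function field $F'$ in one variable over $\kbar$ is the compositum of two subfields, of genera $g_1$, $g_2$ and of finite indices $d_1$, $d_2$, then
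\[g(F')\leq d_1g_1+d_2g_2+(d_1-1)(d_2-1).\]

\begin{lemma}\label{ramification}
Let $K\subseteq F\subseteq L$ be finite extensions, and suppose that $L$ has gonality at most $\gamma$. Let $S$ be a set of places of $F$ such that $e(w/v)>\gamma$ for every $v\in S$ and every place $w\mid v$ of $L$. Then $\#S<4\gamma$.
\end{lemma}

\begin{proof}
Choose $f\in L$ with $[L:\kbar(f)]\leq\gamma$, and set $F'=F(f)$ and $D=[F':F]$. Both $[L:F']$ and $[F':\kbar(f)]$ are at most $\gamma$.

Since $[L:F']\leq\gamma$, every place $v'$ of $F'$ above a place $v\in S$ has $e(v'/v)\geq 2$. Each $v\in S$ therefore contributes
\[\sum_{v'\mid v}\big(e(v'/v)-1\big)\geq\frac12\sum_{v'\mid v}e(v'/v)=\frac D2\]
to the degree of the ramification divisor of $F'/F$. On the other hand, $F'$ is the compositum of $F$ and $\kbar(f)$, so Castelnuovo's inequality gives $g(F')\leq Dg(F)+(D-1)(\gamma-1)$. By the Riemann-Hurwitz formula,
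\[\frac D2\,\#S\leq 2g(F')-2-D\big(2g(F)-2\big)\leq 2\gamma(D-1),\]
and so $\#S<4\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

We first prove the lemma stated in the introduction.

\begin{proof}[Proof of Lemma~\ref{geom}]
We begin with two reductions. If $K'/K$ is finite and $L$ has gonality at most $\gamma$, then $LK'$ has gonality at most $[K':K]\gamma$. So, enlarging $K$ and $\gamma$, we may suppose that $E/K$ is semistable. Next, for any integer $c\geq 1$, the map $Q\mapsto cQ$ is finite-to-one and sends $E(L)$ into itself, so it is enough to prove the lemma for $cP$ in place of $P$. Take $c$ divisible by each $n_v$, and by the order of $P$ if this is finite. We may thus suppose that $\alpha_v(P)=0$ at every pole $v$ of $j$, and that $P$ is either $\Ocal$ or of infinite order.

Fix an integer $m$ such that
\begin{equation}\label{choice}
\ell^m>6^{4\gamma}\qquad\text{and}\qquad 6^{8\gamma}\ell^{-2m}\h(P)<\frac{\delta}{36}.
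\end{equation}
Let $L/K$ be a finite extension of gonality at most $\gamma$, and let $Q\in E(L)$ have level $n$. We claim that $\ell^n<\gamma\delta\ell^{3m}$. This will prove the lemma, as there are only finitely many points of each level.

Suppose instead that $\ell^n\geq\gamma\delta\ell^{3m}$. Let $R=\ell^{n-m}Q$, which has level $m$, and let $F=K(R)\subseteq L$. The conjugates of $R$ over $K$ also have level $m$, so $[F:K]\leq\ell^{2m}$. Let $S$ be the set of poles $v$ of $j$ in $F$ with $\alpha_v(R)\neq 0$. If $v\in S$, and $w$ is any place of $L$ above $v$, then by \eqref{extension},
\[\ell^n\alpha_w(Q)=\alpha_w(P)=0\qquad\text{and}\qquad\ell^{n-m}\alpha_w(Q)=\alpha_v(R)\neq 0.\]
The order of $\alpha_w(Q)$ is therefore a power of $\ell$ greater than $\ell^{n-m}$. This order divides $n_w$, while $n_v\leq\delta\ell^{2m}$ by \eqref{poles}. Hence
\[e(w/v)=\frac{n_w}{n_v}>\frac{\ell^{n-m}}{\delta\ell^{2m}}\geq\gamma.\]
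By Lemma~\ref{ramification}, we have $\#S<4\gamma$.

Lemma~\ref{height} now provides an integer $1\leq a\leq 6^{4\gamma}$ such that $aR=\Ocal$ or $\h(aR)\geq\delta/36$. Both alternatives contradict \eqref{choice}. The first does so because $R$ has order $\ell^m$ if $P=\Ocal$, and has infinite order otherwise. The second does so because $\h(aR)=a^2\ell^{-2m}\h(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U\subseteq C$ be the open set of good reduction, and let $\Es_U\rightarrow U$ be the elliptic scheme above it. Fix an integer $B\geq B_1B_2$, so that every point counted in the theorem has degree at most $B$ over $k$ as a point of $\Es_U$. For $n\geq 0$, let
\[\Gamma_n=[\ell^n]^{-1}\big(P(U)\big)\subseteq\Es_U.\]
This is a closed curve in $\Es_U$, finite and \'{e}tale over $U$. Choose an integer $N\geq 1$ greater than the levels of all of the finitely many points in Lemma~\ref{geom}, for $\gamma=2B$. Let $Z\subseteq\Gamma_N(\kbar)$ be the set of points which have level exactly $N$ on their fibre, and degree at most $B$ over $k$.

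We claim that $Z$ is finite. If not, then some irreducible component $X$ of $\Gamma_N$ over $\kbar$ contains infinitely many points of $Z$. The curve $X$ is defined over a finite extension $k'/k$, and these points have degree at most $B$ over $k'$. By the theorem of Faltings and Frey, $L=\kbar(X)$ has gonality at most $2B$. Now $L$ is a finite extension of $K$, which we may embed in $\Kbar$, and the generic point of $X$ is a point $Q\in E(L)$ with $\ell^NQ=P$. By the choice of $N$, we have $\ell^nQ=P$ for some $n<N$. But then $X\subseteq\Gamma_n$, so $X$ contains no point of level $N$. This contradiction proves the claim.

Let $Y\subseteq U(\kbar)$ be the finite image of $Z$, and let $t\in U(\kbar)$ have degree at most $B_2$. If some point $Q\in\Es_t(\kbar)$ counted in the theorem has level $n\geq N$, then $\ell^{n-N}Q$ has level $N$ and degree at most $B$. It therefore lies in $Z$, and $t\in Y$. So for $t\notin Y$, the number of points counted is at most
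\[1+\ell^2+\cdots+\ell^{2(N-1)}<\ell^{2N}.\]

Finally, for each of the finitely many $t\in Y$, the points counted have bounded degree, and their N\'{e}ron-Tate height on $\Es_t$ is at most that of $P_t$. By Northcott's theorem, they are finite in number. We take $M$ to be the largest of these finitely many numbers and $\ell^{2N}$.
\end{proof}

\end{document}
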